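\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fP}{\mathfrak{P}}
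\newcommand{\fS}{\mathfrak{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Nloc}{N_{\mathrm{loc}}}

\title{Fibrations degenerating along a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the everywhere locally solvable members of a family of varieties over projective space. We prove the conjecture of Loughran and Smeets on their order of magnitude whenever the family degenerates along a single geometrically integral quadric. The number field, the dimension of the base and the splitting field of the degenerate fibre are all arbitrary.
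\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sieve methods show that in many families of varieties, almost no member is everywhere locally solvable. Do they also detect how many members are?

Let $k$ be a number field. By a \emph{fibration} we mean a dominant morphism $\pi:X\to\PP^n_k$ with geometrically integral generic fibre, where $X$ is a smooth, proper, irreducible $k$-variety. Writing $H(x)=\prod_v\max_i|x_i|_v$ for the height on $\PP^n(k)$, we put
\begin{align*}
N(\pi,B)&=\#\{x\in\PP^n(k):H(x)\le B,\ x\in\pi(X(k))\},\\
\Nloc(\pi,B)&=\#\{x\in\PP^n(k):H(x)\le B,\ x\in\pi(X(\Adele_k))\}.
\end{align*}
Extending work of Serre \cite{Ser90}, Loughran and Smeets \cite{LS16} bounded $\Nloc(\pi,B)$ from above for every fibration. This paper is about matching lower bounds. We begin with an explicit case.

\begin{theorem}\label{thm:norm}
Let $p\ge3$ be prime. The number of $(a_1,\dots,a_p)\in k^p$ with $H(1:a_1:\dots:a_p)\le B$ for which $1+a_1^2+\dots+a_p^2$ is a norm from the algebra $k[t]/(t^p+a_1t^{p-1}+\dots+a_p)$ has order of magnitude
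$$\frac{B^{p+1}}{(\log B)^{1/p}}.$$
\end{theorem}

The difficulty here is that all prime factors of the value of a quadratic form are tested in a non-abelian extension, and that this extension moves with the point.

To state the general result, let $F$ be a codimension one point of $\PP^n_k$. Choose a finite quotient $\Gamma_F$ of the absolute Galois group of $\kappa(F)$ through which it acts on the multiplicity one geometric components of $\pi^{-1}(F)$. Let $\delta_F(\pi)$ be the proportion of elements of $\Gamma_F$ which fix such a component. Then \cite[Thm.~1.2]{LS16} says that
\begin{equation}\label{eqn:LS}
\Nloc(\pi,B)\ll\frac{B^{n+1}}{(\log B)^{\Delta(\pi)}},\qquad \Delta(\pi)=\sum_F(1-\delta_F(\pi)).
\end{equation}
We say that $\pi$ \emph{degenerates} along those $F$ with $\delta_F(\pi)<1$. We call a fibre \emph{smooth} if $\pi$ is smooth at all of its points.

\begin{conjecture}[Loughran--Smeets]\label{conj}
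Suppose that $\pi$ has a smooth, everywhere locally solvable fibre over a rational point, and that $\delta_F(\pi)>0$ for all $F$. Then \eqref{eqn:LS} is sharp.
\end{conjecture}

This is \cite[Conj.~1.6]{LS16}, with the word ``smooth'' added as in \cite{LM24,LRS}. Example \ref{ex:smooth} shows that the word cannot be omitted. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\pi:X\to\PP^n_k$ satisfy the hypotheses of Conjecture \ref{conj}. Suppose that $\pi$ degenerates along exactly one divisor, and that this divisor is a geometrically integral quadric. Then
$$\Nloc(\pi,B)\asymp\frac{B^{n+1}}{(\log B)^{\Delta(\pi)}}.$$
\end{theorem}

The quadric may be singular or have no rational points. There may also be singular or non-split fibres over any number of other divisors $F$, provided that $\delta_F(\pi)=1$.

Let us compare this with earlier work. Over $\PP^1_\QQ$, Sofos \cite{Sof16} proved the conjecture for conic bundles whose non-split locus has degree at most $3$. Loughran and Matthiesen \cite{LM24} proved it for arbitrary fibrations which degenerate only over rational points. For recent progress on the related fibration method over $\PP^1$, see \cite{AW}. When $n\ge2$, there are results for the diagonal and universal families of conics \cite{Guo95,Hoo93,Hoo07,LRS,GGSW}, for Fermat curves \cite{KPSS}, and for some families of Severi--Brauer varieties \cite{Lou18}. The circle method treats certain norm form equations and quaternion symbols in many variables \cite{DLS,Sof26}. These results for $n\ge2$ concern splitting fields which are constant or generated by radicals. We know of no published case with $n\ge2$ and $\Delta(\pi)>0$ in which the splitting field is unrestricted.

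A thin subset of $\PP^n(k)$ contains $O(B^{n+1/2}\log B)$ points of height at most $B$ \cite[\S13.1]{Ser97}. We therefore also obtain a result on rational points.

\begin{corollary}\label{cor:Hasse}
In Theorem \ref{thm:main}, suppose further that the fibres over the rational points outside some thin set satisfy the Hasse principle. Then $N(\pi,B)\asymp B^{n+1}/(\log B)^{\Delta(\pi)}$.
\end{corollary}

Theorem \ref{thm:main} comes from a statement about the prime factors of a quadratic form. Let $Q\in\OO_k[x_0,\dots,x_n]$ be a quadratic form of rank at least $3$, with zero locus $D\subset\PP^n_k$. Let $Z\subset\PP^n_k$ be a closed subset of codimension at least $2$ containing the singular locus of $D$, and put $D^\circ=D\setminus Z$. Let $D'\to D^\circ$ be a connected finite \'etale Galois cover with group $\Gamma$, and let $C\subset\Gamma$ be a union of conjugacy classes with $1\in C$. Spread these data out over $\OO_{k,S}$, for a finite set of places $S$. For $\fp\notin S$, call $x\in\PP^n(k)$ \emph{good at $\fp$} if its reduction $\bar x$ lies outside $Z$, and either $\bar x\notin D$ or $\Frob_{\bar x}\in C$.

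\begin{theorem}\label{thm:analytic}
Let $x^*\in\PP^n(k)\setminus D(k)$ and let $S$ be sufficiently large. For $v\in S$, let $\Omega_v\subset\PP^n(k_v)$ be a neighbourhood of $x^*$. Then the number of $x\in\PP^n(k)$ of height at most $B$ which lie in every $\Omega_v$ and are good at every $\fp\notin S$ is
$$\gg\frac{B^{n+1}}{(\log B)^{1-\#C/\#\Gamma}}.$$
\end{theorem}

The proof has a geometric part and an analytic part. In the first, we cover a positive proportion of the points of height about $B$ by lines of height about $B^{1-1/n}$. A typical line meets $D$ in one quadratic point, with residue field $K$, and the fibre of $D'$ there is a $\Gamma$-extension $M/K$. \emph{Along the line, the extension no longer moves.} The task becomes that of finding ideals of $K$, of norm about $B^2$, which lie in a given class and whose prime factors have prescribed splitting in $M$. The relevant class group has size about $B^{1-1/n}$, which is less than the square root of the norm.

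In the second part we detect the class with Hecke characters, and split the ideal into three factors. Two are handled by a mean value estimate that is insensitive to $M$. The third needs cancellation over primes far smaller than the discriminant of $M$, and we obtain this for almost all lines. The three factor device is familiar from work on products of primes in residue classes (see \cite{MT24}). The mean value estimate rests on a repulsion principle for small ideals of the kind used in \cite{EV07}. For characters of small order, the cancellation comes from a theorem of Lemke Oliver and Smith \cite{LOS}. For the others we use Linnik's idea of applying a large sieve to a high power of a sum over primes, as in \cite{DK00,LOS}.

We do not obtain an asymptotic formula, and Conjecture \ref{conj} remains open in general. Our lines contain about $B^{1+1/n}$ points, while a form of degree $e$ takes values of size $B^e$. The method needs $1+1/n>e/2$, so for $n\ge2$ it stops at quadrics.

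The lines are constructed in \S\ref{sec:lines}, and their class groups are studied in \S\ref{sec:class}. Theorems \ref{thm:analytic} and \ref{thm:main} are proved in \S\ref{sec:proofs}. Theorem \ref{thm:norm} and further examples are in \S\ref{sec:examples}.

\subsection*{Notation}
We put $d=[k:\QQ]$ and $k_\infty=k\otimes_\QQ\RR$, and write $\Nm$ for the absolute norm. Let $\OO_k(Y)$ be the set of integers of $k$ all of whose conjugates have modulus at most $Y^{1/d}$. It has $\asymp Y$ elements, of which $O(Y/\Nm\fq+1)$ lie in any one class modulo an ideal $\fq$. We use the large sieve in the following form \cite[\S12.1]{Ser97}. If a subset of $\OO_k(Y)^m$ avoids a proportion $\omega(\fp)$ of the classes modulo each $\fp$, then its cardinality is
\begin{equation}\label{eqn:sieve}
\ll Y^m\Bigg(\sum_{\substack{\fq\text{ square-free}\\ \Nm\fq\le Y^{1/2}}}\ \prod_{\fp\mid\fq}\frac{\omega(\fp)}{1-\omega(\fp)}\Bigg)^{-1}.
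\end{equation}

\section{Covering projective space by lines}\label{sec:lines}

Until the end of \S\ref{sec:proof_analytic} we work in the setting of Theorem \ref{thm:analytic}. Put $g=\#\Gamma$ and $\delta=\#C/g$. Let $k_0$ be the algebraic closure of $k$ in $k(D')$, and let $\Gamma_0$ be the kernel of the surjection $\Gamma\to\Gal(k_0/k)$. Implied constants may depend on all fixed data. They depend on the parameter $\varepsilon$ below only where indicated.

\subsection{The family of lines}\label{sec:family}
For vectors $\uu,\vv\in\mathbb{A}^{n+1}$, let $\Theta=\Theta(\uu,\vv)$ be the discriminant of the binary form
$$q(a,b)=Q(a\uu+b\vv).$$
When $\Theta\ne0$, the vectors span a line $\ell$ transversal to $D$. A general line misses $Z$. We may therefore fix a non-zero multiple $R\in\OO_k[\uu,\vv]$ of $\Theta$ such that $\ell\cap Z=\emptyset$ whenever $R\ne0$.

Fix an integral vector $\uu_0$ representing $x^*$, and an integral vector $\vv_0$ with $\Theta(\uu_0,\vv_0)\neq0$. We require $S$ to contain the infinite places, generators of the class group of $k$, the primes ramified in $k_0$, and the primes dividing $2Q(\uu_0)\Theta(\uu_0,\vv_0)$. For $\fp\notin S$, we require that $R$ retains its defining property modulo $\fp$ and does not vanish identically on $\FF_\fp^{2n+2}$. We may assume that each $\Omega_v$ is compact and disjoint from $D$.

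Fix an ideal $\fw$ supported on $S$ and divisible by a sufficiently high power of every prime in $S$. Fix also a sufficiently small closed ball $\cB\subset k_\infty^{2n+2}$ around $(\uu_0,\vv_0)$. For large $V$, put
$$\cU=\{(\uu,\vv)\in\OO_k^{2n+2}\cap V^{1/d}\cB:(\uu,\vv)\equiv(\uu_0,\vv_0)\bmod\fw,\ R(\uu,\vv)\ne0\}.$$
Then $\#\cU\asymp V^{2n+2}$. Proportions of pairs always refer to $\cU$. At the primes in $S$, the valuations of $Q(\uu)$, $\Theta$ and $\uu\wedge\vv$ are constant on $\cU$. We thus have
\begin{equation}\label{eqn:sizes}
\prod_{v\mid\infty}|Q(\uu)|_v\asymp V^2,\qquad\prod_{\fp\notin S}|\Theta|_\fp\asymp V^{-4}.
\end{equation}

\begin{lemma}\label{lem:divisible}
There is $c>0$ such that, for every square-free ideal $\fq$ prime to $S$, the proportion of pairs with $\fq\mid R(\uu,\vv)$ is $O(\Nm\fq^{-c})$.
\end{lemma}
\begin{proof}
If $\fq$ is prime, induction on the number of variables bounds the proportion by $O(1/\Nm\fq+1/V)$. If $\Nm\fq\le V$, the Chinese remainder theorem bounds it by $O(\prod_{\fp\mid\fq}\deg R/\Nm\fp)=O(\Nm\fq^{-1/2})$. If $\Nm\fq>V$, then $\fq$ has either a prime factor of norm exceeding $V^{1/2}$ or a divisor with norm in $(V^{1/2},V]$. The proportion is then $O(V^{-1/4})$. Finally, it is zero unless $\Nm\fq\ll V^{\deg R}$.
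\end{proof}

\subsection{Lines over finite fields}
If $\fp\notin S$ and $\fp\nmid R(\uu,\vv)$, let $\rho_\fp\in\{0,1,2\}$ be the number of $y\in(\ell\cap D)(\FF_\fp)$ with $\Frob_y\notin C$. Otherwise put $\rho_\fp=0$. This number depends only on $(\uu,\vv)$ modulo $\fp$. Define
\begin{equation}\label{def:S}
\fS=\fS(\uu,\vv)=\exp\Big(-\sum_{\Nm\fp\le V}\frac{\rho_\fp}{\Nm\fp}\Big).
\end{equation}
We always have $\fS\gg(\log V)^{-2}$. Replacing $V$ by a fixed positive power of $V$ changes a sum of this kind by $O(1)$, a fact we shall use without comment.

\begin{lemma}\label{lem:finite}
Choose $(\uu,\vv)\in\FF_\fp^{2n+2}$ uniformly at random, and let $\Nm\fp\to\infty$.
\begin{enumerate}
\item The probability that $\Theta$ is a non-zero square is $1/2+o(1)$, and so is the probability that it is a non-square.
\item Let $\theta$ be a linear character of $\Gamma$ which is non-trivial on $\Gamma_0$. With probability at least $1/4-o(1)$, we have $R\neq0$ and $\ell$ meets $D$ in two $\FF_\fp$-points $y_1,y_2$ with $\theta(\Frob_{y_1})\theta(\Frob_{y_2})\ne1$.
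\item The mean $\bar\rho_\fp$ of $\rho_\fp$ satisfies $\sum_{\Nm\fp\le z}\bar\rho_\fp/\Nm\fp=(1-\delta)\log\log z+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The event $R=0$ has probability $O(1/\Nm\fp)$. There are $\sim\Nm\fp^{2n-2}$ lines over $\FF_\fp$, and $\#D^\circ(\FF_\fp)\sim\Nm\fp^{n-1}$. The line through two general points of $D$ is not contained in $D$. Up to negligible sets, ordered pairs of points of $D^\circ(\FF_\fp)$ therefore correspond two-to-one to lines meeting $D$ in two rational points. This gives (1).

Apply the Lang--Weil estimates to the twists of $D'$. They show that, up to conjugacy and with error $O(\Nm\fp^{-1/2})$, the elements $\Frob_y$ for $y\in D^\circ(\FF_\fp)$ are equidistributed in the coset of $\Gamma_0$ above $\Frob_\fp\in\Gal(k_0/k)$. The character $\theta$ takes each value on at most half of this coset, whence (2).

Let $\beta(\fp)$ be the proportion of this coset lying outside $C$. A given point lies on a proportion $(\Nm\fp+1)/\#\PP^n(\FF_\fp)$ of all lines, so $\bar\rho_\fp=\beta(\fp)+O(\Nm\fp^{-1/2})$. Now (3) follows from the Chebotarev density theorem for $k_0/k$.
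\end{proof}

\subsection{Almost disjoint lines}
For a pair in $\cU$, let $K$ be the quadratic \'etale $k$-algebra of functions on $\ell\cap D$. Let $M$ be the algebra of functions on the preimage of $\ell\cap D$ in $D'$. It is unramified over $k$ away from $S$ and the primes dividing $R(\uu,\vv)$.

\begin{definition}\label{def:admissible}
A pair in $\cU$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item Modulo each $\fp\notin S$, the vectors $\uu,\vv$ are independent, the form $q$ is non-zero, and $\uu\notin Z$.
\item We have $\sigma(\uu,\vv):=\sum_{\fp\notin S,\ \fp\mid R(\uu,\vv)}1/\Nm\fp\le1$.
\item The algebra $M$ is a field. In particular $K=k(\sqrt\Theta)$ is a field and $\Gal(M/K)=\Gamma$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:lines}
Let $0<\varepsilon\le1$. There is a constant $A_\varepsilon$ such that, for all large $V$, there is a set $\cL$ of $\gg_\varepsilon V^{2n+2}$ admissible pairs with the following properties.
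\begin{enumerate}
\item Each pair in $\cL$ has $\sigma(\uu,\vv)\le\varepsilon$ and $\fS\gg_\varepsilon(\log V)^{\delta-1}$.
\item The lines attached to distinct pairs in $\cL$ have no common rational point of height at least $A_\varepsilon V^{2n/(n-1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w$ be large and fixed, and let $V\to\infty$. The pairs for which $R(\uu,\vv)$ has no prime factor $\fp\notin S$ of norm at most $w$ have proportion $\gg(\log w)^{-\deg R}$. They satisfy Definition \ref{def:admissible}(1) at these primes.

That condition fails only on a closed subset of $\mathbb{A}^{2n+2}$ of codimension at least $2$. By Ekedahl's sieve (\cite{Eke91}, or \cite[\S3]{BBL16} over number fields), the proportion of pairs for which it fails at a prime of norm exceeding $w'$ has upper limit tending to $0$ as $w'\to\infty$. The primes with norm in $(w,w']$ account for a proportion $O(1/w)$. By Lemma \ref{lem:divisible}, the primes of norm exceeding $w$ contribute $O(w^{-c})$ to the mean of $\sigma$. Taking $w$ large in terms of $\varepsilon$, we find a positive proportion of pairs which satisfy Definition \ref{def:admissible}(1) and $\sigma\le\varepsilon$.

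Consider the variety of triples $(\uu,\vv,y')$ with $R\ne0$, where $y'\in D'$ lies above a point of $\ell$. It is finite \'etale over $\{R\neq0\}$. It is also irreducible, being open in a fibre bundle over $D'$ with geometrically irreducible fibres. By Hilbert's irreducibility theorem \cite[\S13.1]{Ser97}, $M$ is a field for all but a proportion $o(1)$ of pairs.

Next, for distinct $\fp,\fp'\notin S$ of norm at most $V^{1/4}$, the set $\cU$ is equidistributed modulo $\fp\fp'$ with total error $O(V^{-1/(2d)})$. Hence
$$\sum_{\Nm\fp\le V^{1/4}}\frac{\rho_\fp-\bar\rho_\fp}{\Nm\fp}$$
has bounded mean square on $\cU$. By Chebyshev's inequality and Lemma \ref{lem:finite}(3), there remain $\gg_\varepsilon V^{2n+2}$ admissible pairs satisfying (1).

For (2) we use Schmidt's height on subspaces of $k^{n+1}$. Up to a constant, it is the covolume of the lattice of integral vectors in the subspace. There are $O(Y^{n+1})$ subspaces of height at most $Y$ \cite{Sch67}, and by \cite{SV90} one has
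$$H(\Lambda+\Lambda')H(\Lambda\cap\Lambda')\le H(\Lambda)H(\Lambda').$$
For an admissible pair put $\Lambda=k\uu+k\vv$. Then $H(\Lambda)\asymp V^2$, and $\OO_k\uu+\OO_k\vv$ has bounded index in $\Lambda\cap\OO_k^{n+1}$. This lattice therefore has $O(1)$ vectors of length $O(V^{1/d})$. So each line arises from $O(1)$ pairs, and we keep one of them.

Suppose that two distinct lines meet in a point of height at least $AV^{2n/(n-1)}$, where $A\geq 1$. They then span a three-dimensional space $\Pi$ with
$$H(\Pi)\ll Y:=A^{-1}V^{(2n-4)/(n-1)}.$$
The quotient of $\Pi\cap\OO_k^{n+1}$ by $\Lambda\cap\OO_k^{n+1}$ has covolume $\ll Y/V^2\ll1$. It has rank one over $\OO_k$, so all of its successive minima are comparable, and hence bounded. Thus $\Pi\cap\OO_k^{n+1}$ has $3d$ independent vectors of length $O(V^{1/d})$. It follows that it has $O(V^3/H(\Pi))$ vectors of that length in total. The number of pairs involved in such an intersection is therefore
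$$\ll\sum_{H(\Pi)\ll Y}\frac{V^6}{H(\Pi)^2}\ll V^6Y^{n-1}=A^{1-n}V^{2n+2}.$$
We take $A=A_\varepsilon$ large and discard these pairs.
\end{proof}

\section{Class groups of lines}\label{sec:class}

In this section $(\uu,\vv)$ is an admissible pair, and all estimates are uniform in the pair. We fix
\begin{equation}\label{eqn:range}
\eta=\frac1{5n},\qquad V^{2n/(n-1)}\le B\le V^5.
\end{equation}

\subsection{Points and ideals}
Choose $\tau\in K$ with
$$q(a,b)=Q(\uu)\Nm_{K/k}(a+b\tau)$$
in such a way that the tautological $K$-point of $\ell\cap D$ is $y=\vv-\tau\uu$. The map $a\uu+b\vv\mapsto a+b\tau$ identifies $\ell\setminus D$ with the torus
$$T=(R_{K/k}\GG_m)/\GG_m.$$
We have $T(k)=K^*/k^*$ and $T(\Adele_k)=\Adele_K^*/\Adele_k^*$.

Call a prime $\fP$ of $K$ \emph{regular} if it lies above a prime $\fp\notin S$ which splits in $K$ and does not divide $R(\uu,\vv)$. Its Frobenius class in $\Gal(M/K)$ is then that of the point $y\bmod\fP\in D^\circ(\FF_\fp)$. Call a regular prime \emph{good} if this class lies in $C$, and \emph{neutral} if it is trivial. An ideal is \emph{primitive} if it is a product of regular primes lying above distinct primes of $k$.

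We now define a compact open subgroup $U=\prod_\fp U_\fp$ of the finite adelic points of $T$, and an element $\xi\in T(\Adele_k)$.

Let $\fp\notin S$. The form $Q$ takes a unit value on one of $\uu$, $\vv$, $\uu+\vv$. Let $\xi_\fp\in K_\fp^*$ be the image of the first such vector. The lattice $\fo_\fp=\xi_\fp^{-1}(\OO_\fp+\OO_\fp\tau)$ contains $1$ as a primitive vector, and its norm form is a unit multiple of $q$. It is therefore an order, with discriminant $\Theta\OO_\fp$. We let $U_\fp$ be the image of $\fo_\fp^*$ in $T(k_\fp)$.

For $v\in S$ put $\xi_v=1$. For a prime $\fp\in S$, let $U_\fp$ be the image of $\{1+b\tau:b\in\fw\OO_\fp\}$. The trace and norm of $\tau$ have denominator dividing $Q(\uu)$. So this compact set is closed under multiplication once $\fw$ is sufficiently divisible, and is then a group. It corresponds to points of $\Omega_\fp$.

As $\cB$ is small, $K\otimes_\QQ\RR$ may be identified with $k_\infty[t]/(t^2-\Theta(\uu_0,\vv_0))$ in such a way that $\tau$ stays close to a fixed element. This identifies $T(k_\infty)$ with a fixed Lie group $T_\infty$ of dimension $d$. We equip $T_\infty$ with a Haar measure $dt$ and an invariant Riemannian metric. Fix a non-zero smooth function $h\ge0$ on $T_\infty$, supported near $1$, with $h(t^{-1})=h(t)$. Put
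$$\varphi_0=h*h,\qquad\varphi=\varphi_0*\varphi_0.$$
We take the support of $h$ so small that the support of $\varphi$ corresponds to points of $\prod_{v\mid\infty}\Omega_v$.

The \emph{class group} of the pair is the compact Lie group $\cC=T(\Adele_k)/T(k)U$. For $f\in\{\varphi_0,\varphi\}$, define a smooth function on $\cC$ by
$$\kappa_f(z)=\sum_{\gamma\in T(k)}f(\gamma_\infty z_\infty^{-1})\,\mathbf 1_U(\gamma_{\mathrm{fin}}z_{\mathrm{fin}}^{-1}).$$
For a primitive ideal $\fa$, let $[\fa]$ be an id\`ele which is a uniformiser at each $\fP\mid\fa$ and is $1$ elsewhere. Its class modulo $U$ is well defined.

\begin{lemma}\label{lem:dictionary}
Let $\fa$ be primitive. Suppose that $\gamma$ makes a non-zero contribution to $\kappa_\varphi(\xi[\fa])$, and let $x\in\ell(k)$ be the corresponding point. Then $x\in\Omega_v$ for all $v\in S$. For $\fp\notin S$, the reduction of $x$ lies on $D$ if and only if $\fp$ lies below a prime $\fP\mid\fa$, and it then equals $y\bmod\fP$. In particular, $x$ determines $\fa$. Moreover $H(x)^2\asymp\Nm\fa$.
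\end{lemma}
\begin{proof}
The first claim holds by construction. Let $\fp\notin S$. Then $\gamma\xi_\fp^{-1}$ is represented by an element of $[\fa]_\fp\fo_\fp^*$, which is primitive in $\fo_\fp$. This gives a primitive vector $\mathbf x\in\OO_\fp^{n+1}$ representing $x$, with $v_\fp(Q(\mathbf x))=v_\fp(\Nm_{K/k}\fa)$. If $\fP\mid\fa$, then $\mathbf x$ is killed by the non-zero linear form $(a+b\tau)\xi_\fp^{-1}\bmod\fP$, whose zero is $y\bmod\fP$. Finally, the product formula gives
$$H(x)^2=\prod_v\frac{\max_i|x_i|_v^2}{|Q(x)|_v}.$$
The factors with $v\in S$ are $\asymp1$, and the others have product $\Nm\fa$.
\end{proof}

\subsection{A mean value estimate}
A character $\chi$ of $\cC$ is a Hecke character of $K$ which is trivial on $\Adele_k^*$. Conjugation over $k$ therefore carries it to $\chi^{-1}$. Its conductor divides the product of $\Theta$ and a fixed ideal supported on $S$. We write $\chi(\fa)=\chi([\fa])$, and we let $\|\chi\|$ be the norm of the derivative of $\chi$ at the identity of $T_\infty$.

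Put $\hat f(\chi)=\int_{T_\infty}f\chi\,dt$. Since $\hat h$ is real and $h$ is smooth, we have
\begin{equation}\label{eqn:decay}
\hat\varphi=\hat\varphi_0^2,\qquad0\le\hat\varphi_0(\chi)\ll(1+\|\chi\|)^{-10}.
\end{equation}
Let $\psi_K$ be the quadratic character attached to $K/k$.

\begin{lemma}\label{lem:fourier}
We have $\kappa_f(z)=\mu\sum_\chi\hat f(\chi)\chi(z)$, where $\mu^{-1}\asymp V^2L(1,\psi_K)$.
\end{lemma}
\begin{proof}
Give $T(\Adele_k)$ the product of $dt$ and the measure for which $U$ has volume $1$. Unfolding gives the stated Fourier expansion, with $\mu^{-1}$ the volume of $T(\Adele_k)/T(k)$.

We compare this with the Tamagawa measure, for which the volume is $2$ \cite{Ono63}. Up to a constant depending on $k$, that measure is
$$L(1,\psi_K)^{-1}\prod_{v\mid\infty}|\omega|_v\prod_\fp L_\fp(1,\psi_K)|\omega|_\fp,\qquad\omega=\frac{a\,db-b\,da}{q(a,b)}.$$
At the identity $\omega=db/Q(\uu)$, so the infinite part is $\asymp V^{-2}dt$ by \eqref{eqn:sizes}. For $\fp\in S$, the volume of $U_\fp$ is $\asymp1$. For $\fp\notin S$, the coset $\xi_\fp U_\fp$ consists of those $(a:b)\in\PP^1(\OO_\fp)$ at which $q$ is a unit. Its $|\omega|_\fp$-volume is $L_\fp(1,\psi_K)^{-1}$ if $\fp\nmid\Theta$, and $1$ if $\fp\mid\Theta$. The remaining product $\prod_{\fp\mid\Theta}L_\fp(1,\psi_K)$ is $\asymp1$, because $\sigma(\uu,\vv)\le1$.
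\end{proof}

\begin{lemma}\label{lem:mean}
Let $\cA$ be any set of primitive ideals of norm at most $Y$, where $Y\ge V^2$. Then
$$\mu\sum_\chi\hat\varphi_0(\chi)\Big|\sum_{\fa\in\cA}\chi(\fa)\Big|^2\ll\frac{Y\,\#\cA}{V^2}.$$
\end{lemma}
\begin{proof}
The left-hand side equals $\sum_{\fa,\fa'\in\cA}\kappa_{\varphi_0}([\fa][\fa']^{-1})$. Fix $\fa'$. We must show that $O(Y/V^2)$ pairs $(\fa,\gamma)$ contribute.

Take two distinct contributing pairs $(\fa_1,\gamma_1)$ and $(\fa_2,\gamma_2)$, and put $\gamma=\gamma_1/\gamma_2$. Then $\gamma_{\mathrm{fin}}\in[\fa_1][\fa_2]^{-1}U$. A primitive ideal $\fa$ is determined by $[\fa]U$, so $\gamma\ne1$. Hence
$$j(\gamma)=\frac{(\gamma-\bar\gamma)^2}{\gamma\bar\gamma}$$
is a well defined element of $k^*$. We apply the product formula to it.

Inversion on $T$ is conjugation. So for $\fp\notin S$, we can represent $\gamma$ by an element of $\fo_\fp$ whose norm has the same valuation as $\Nm_{K/k}(\fa_1\fa_2)$. For such an element $(\gamma-\bar\gamma)^2\in\Theta\OO_\fp$. By \eqref{eqn:sizes}, it follows that $\prod_{\fp\notin S}|j(\gamma)|_\fp\ll Y^2V^{-4}$. At the primes of $S$, the function $j$ is bounded on $U_\fp$. At the infinite places, $j$ vanishes to order two at the identity. Thus if $r$ is the distance from $\gamma_\infty$ to $1$, then
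$$1\ll r^{2d}Y^2V^{-4}.$$
The contributing pairs therefore give points of a fixed compact subset of $T_\infty$ with mutual distances $\gg(V^2/Y)^{1/d}$. There are $O(Y/V^2)$ such points.
\end{proof}

\subsection{Character sums on almost all lines}
Let $\cE$ be the group of characters $\chi$ of $\cC$ with $\chi\circ\Nm_{M/K}=1$. By class field theory, it is a group of linear characters of $\Gamma$. Its elements are trivial on neutral primes. Let $\cP(P)$ be the set of neutral primes with norm in $(P,2P]$.

\begin{proposition}\label{prop:typical}
All but $o(V^{2n+2})$ admissible pairs have the following properties, uniformly for $B$ as in \eqref{eqn:range}.
\begin{enumerate}
\item $\chi(\xi)=1$ for all $\chi\in\cE$.
\item $\#\cP(P)\asymp P/\log P$ for all $P\ge B^\eta$.
\item $L(1,\psi_K)\asymp\exp\big(\sum_{\Nm\fp\le V}\psi_K(\fp)/\Nm\fp\big)$.
\item If $\chi\notin\cE$ and $\|\chi\|\le\log B$, and if $P\in[B^\eta,B]$ is a power of $2$, then
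$$\sum_{\fP\in\cP(P)}\chi(\fP)\ll P(\log B)^{-10}.$$
\end{enumerate}
\end{proposition}

We call such pairs \emph{typical}. Part (1) says that reciprocity gives no obstruction on the line. For the other parts we need the following case of \cite[Def.~1.7, Thm.~1.8]{LOS}, the theorem there on the sparsity of $\epsilon$-bad extensions. We write $d_F$ for the absolute value of the discriminant of a number field $F$.

\begin{theorem}[Lemke Oliver--Smith]\label{thm:LOS}
Let $m\ge2$ and $0<\epsilon<1$. There are a constant $c'>0$ and a set of \emph{bad} extensions of $k$, of which $O(Y^{2\epsilon})$ have $d_F\le Y$, with the following property. Let $F/k$ be a non-trivial Galois extension of degree at most $m$ which is not bad, and let $\varrho$ be a faithful irreducible character of $\Gal(F/k)$. Then
$$\Big|\sum_{\Nm\fp\le z}\varrho(\Frob_\fp)\Big|\le z\exp(-c'\sqrt{\log z})\quad\text{for all }z\ge(\log d_F)^{2+m/(2\epsilon)}+3,$$
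the sum being over unramified primes. The constants depend only on $k,m,\epsilon$.
\end{theorem}

The proof of Proposition \ref{prop:typical} occupies the rest of this section. Given $\chi$, put
\begin{equation}\label{def:lambda}
\lambda_\chi(\fp)=g\sum_{\substack{\fP\mid\fp\\ \fP\text{ neutral}}}\chi(\fP).
\end{equation}
If $\fp\notin S$ and $\fp\nmid R(\uu,\vv)$, this is the sum of $\chi\circ\Nm_{M/K}$ over the primes of $M$ of degree one above $\fp$. There are $O(\log B)$ other primes, and $\lambda_\chi$ vanishes at them. Put $m_1=((2g)!)^2$.

\subsubsection{Characters in $\cE$}
Suppose that $\chi\in\cE$ corresponds to the character $\theta$ of $\Gamma$. Since $\chi$ is trivial on $\Adele_k^*$, we have
$$\theta(\Frob_\fP)\theta(\Frob_{\bar\fP})=1$$
for every regular prime $\fP$. If $\theta$ is non-trivial on $\Gamma_0$, then by Lemma \ref{lem:finite}(2) this excludes at least a fifth of the classes of $(\uu,\vv)$ modulo every large prime. It therefore happens for a proportion $o(1)$ of pairs.

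For the other pairs, every $\chi\in\cE$ has the form $\psi\circ\Nm_{K/k}$, where $\psi$ is the Hecke character attached to a character of $\Gal(k_0/k)$. Then
$$\chi(\xi)=\psi\Big(\frac{Q(\uu)}{Q(\uu_0)}\Nm_{K/k}\xi\Big).$$
The id\`ele on the right is a unit outside $S$, where $k_0$ is unramified. At $v\in S$ it equals $Q(\uu)/Q(\uu_0)$. This is a local norm from $k_0$, as $\fw$ is sufficiently divisible and $\cB$ is small. Hence $\chi(\xi)=1$, which proves (1).

\subsubsection{Characters of order at most $m_1$}
For such a character, the Artin representation $\Ind_M^k(\chi\circ\Nm_{M/K})$ factors through a Galois extension of $k$ of degree at most some constant $m$. This extension is unramified away from $S$ and $R(\uu,\vv)$, so its discriminant is $B^{O(1)}$.

Apply Theorem \ref{thm:LOS} with $\epsilon=c/(4m)$, where $c\leq 1$ is as in Lemma \ref{lem:divisible}. For a bad field $F$, let $\fq_F$ be the product of the primes outside $S$ which ramify in $F$. Then $d_F\ll\Nm\fq_F^m$. Hence the proportion of pairs with $\fq_F\mid R(\uu,\vv)$ for some bad $F$ with $d_F>Y_0$ is
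$$\ll\sum_{F\text{ bad},\ d_F>Y_0}d_F^{-c/m}\ll Y_0^{-c/(2m)}.$$
The classical Chebotarev theorem with error term applies to each of the finitely many bad fields with $d_F\le Y_0$. Let $Y_0$ tend to infinity sufficiently slowly with $V$. We deduce that, outside a proportion $o(1)$ of pairs, every non-trivial irreducible constituent $\varrho$ of our induced representations satisfies
$$\sum_{\Nm\fp\le z}\varrho(\Frob_\fp)\ll z(\log z)^{-10}\qquad(z\ge B^\eta).$$
Here we have viewed $\varrho$ as a faithful character of the field that it cuts out.

The induced representation contains the trivial representation once if $\chi\in\cE$, and not at all otherwise. Its trace is given by \eqref{def:lambda}. This proves (4) for these characters, and taking $\chi=1$ proves (2). As $\psi_K$ is a constituent of $\Ind_M^k1$, partial summation gives (3).

\subsubsection{The remaining characters}
Fix a power of two $P\in[B^\eta,B]$. Suppose given $J$ admissible pairs with \emph{distinct} quadratic fields $K_1,\dots,K_J$. Suppose that for each $j$ there is a character $\chi_j$, of order greater than $m_1$ (possibly infinite), with $\|\chi_j\|\le\log B$ and
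\begin{equation}\label{eqn:large}
\Big|\sum_{P<\Nm\fp\le2P}\lambda_j(\fp)\Big|\ge P(\log B)^{-10},\qquad\lambda_j=\lambda_{\chi_j}.
\end{equation}
Trivially $J\ll B^{n+1}$. We claim that $J\ll(\log B)^{O(1)}$.

Extend $\lambda_j$ multiplicatively to square-free ideals, and by zero to the others. Let $i\ne j$. On each field factor of $M_i\otimes_kM_j$, consider the Hecke character $(\chi_i\circ\Nm)(\bar\chi_j\circ\Nm)$, the norms being taken down to $K_i$ and $K_j$.

We first show that none of these has the form $|\cdot|^{\mathrm{i}t}$. Otherwise, on the Galois closure $\widetilde M/k$ of that factor, we would have
$$\chi_i\circ\Nm_{\widetilde M/K_i}=(\chi_j\circ\Nm_{\widetilde M/K_j})\,|\cdot|^{\mathrm{i}t}.$$
Since $K_i\neq K_j$, some element of $\Gal(\widetilde M/k)$ is trivial on $K_j$ and non-trivial on $K_i$. It fixes the right-hand side and inverts the left-hand side. Thus $\chi_i^2$ is trivial on norms from $\widetilde M$. The order of $\chi_i$ then divides $[\widetilde M:k]\le m_1$, a contradiction.

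The product of the $L$-functions of these characters is therefore entire. Their discriminants, conductors and archimedean parameters are $B^{O(1)}$. By the convexity bound \cite[Ch.~5]{IK04}, the product is $\ll(B(1+|s|))^{O(1)}$ on $\re s\ge3/4$. It differs from $\sum_\fn\lambda_i(\fn)\overline{\lambda_j(\fn)}\Nm\fn^{-s}$ by an Euler product. All but $O(\log B)$ factors of this Euler product are $1+O(\Nm\fp^{-2\re s})$, and the others are bounded. So it is holomorphic and of size $B^{O(1)}$ on $\re s\ge3/4$. Mellin inversion now gives a constant $c_0$ with
$$\sum_\fn\lambda_i(\fn)\overline{\lambda_j(\fn)}e^{-\Nm\fn/Y}\ll B^{c_0}Y^{3/4}\qquad(i\ne j).$$
For $i=j$ the sum is $O(Y(\log Y)^{4g^2})$, since $|\lambda_j(\fp)|\le2g$.

Fix an integer $r\ge4(c_0+n+1)/\eta$ and put $Y=(2P)^r$, so that $JB^{c_0}Y^{3/4}\ll Y$. The norm of a Gram matrix is at most its largest absolute row sum. Hence, for all complex numbers $a_\fn$,
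$$\sum_{j\le J}\Big|\sum_{\Nm\fn\le Y}a_\fn\lambda_j(\fn)\Big|^2\ll Y(\log Y)^{4g^2}\sum_\fn|a_\fn|^2.$$
Let $a_\fn$ be the indicator function of the products of $r$ distinct primes with norm in $(P,2P]$. The inner sum on the left is then
$$\frac1{r!}\Big(\sum_{P<\Nm\fp\le2P}\lambda_j(\fp)\Big)^r+O(P^{r-1}).$$
By \eqref{eqn:large} we obtain $JP^{2r}(\log B)^{-20r}\ll P^{2r}(\log B)^{4g^2}$, which proves the claim.

Summing over $P$, we see that the pairs for which (4) fails for such a character give rise to $(\log B)^{O(1)}$ fields $K$. Fix one of these fields. Modulo each large prime $\fp$, the discriminant $\Theta$ must avoid the non-squares if $\fp$ splits in $K$, and the non-zero squares otherwise. By Lemma \ref{lem:finite}(1) and \eqref{eqn:sieve}, the field arises from $O(V^{2n+3/2}\log V)$ pairs. The total is $o(V^{2n+2})$, and Proposition \ref{prop:typical} follows. \qed

\section{Proof of results}\label{sec:proofs}

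\subsection{Counting on a single line}
We keep the parameters \eqref{eqn:range}.

\begin{proposition}\label{prop:one_line}
There are positive constants $\varepsilon\leq 1$, $c_1$, $c_2$ with the following property, for all large $V$. If $(\uu,\vv)$ is typical and $\sigma(\uu,\vv)\le\varepsilon$, then there are $\gg\fS B^2/V^2$ points $x\in\ell(k)$ with $c_1B\le H(x)\le c_2B$ which lie in every $\Omega_v$ and are good at every $\fp\notin S$.
\end{proposition}

We fix a typical pair, and choose $\varepsilon$ only at the end of the proof.

\subsubsection{Small prime factors}
For a set $\cG$ of regular primes, let $\cM(\cG)$ be the set of primitive ideals $\fm$, composed of primes of $\cG$, such that $\Nm\fm\le B^\eta$ and $\chi(\fm)=1$ for all $\chi\in\cE$.

\begin{lemma}\label{lem:small}
We have
$$\sum_{\fm\in\cM(\cG)}\frac1{\Nm\fm}\gg\exp\Big(\sum_{\fP\in\cG,\ \Nm\fP\le V}\frac1{\Nm\fP}\Big).$$
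\end{lemma}
\begin{proof}
Let $w$ be a large constant, and let $\cG'$ consist of the primes of $\cG$ with norm in $(w,B^{\eta/w}]$. Form a random ideal $\fm$ in which the exponents of the $\fP\in\cG'$ are independent Poisson variables of mean $1/\Nm\fP$.

This ideal is distributed as the product of $g$ independent, identically distributed ideals. Their images in the dual group of $\cE$, whose order divides $g$, all coincide with probability at least $g^{1-g}$. When they do, $\cE$ is trivial on $\fm$.

The probability that $\fm$ is not primitive is $\ll\sum_{\Nm\fp>w}\Nm\fp^{-2}\ll1/w$. The mean of $\log\Nm\fm$ is $O(w^{-1}\log B)$, so $\Nm\fm>B^\eta$ has probability $O(1/w)$ too. For large $w$, it follows that $\fm\in\cM(\cG)$ with probability $\gg1$. A given primitive ideal $\fm$ occurs with probability at most $\Nm\fm^{-1}\exp(-\sum_{\fP\in\cG'}1/\Nm\fP)$, and the lemma follows.
\end{proof}

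Let $\cM=\cM(\cG)$ for $\cG$ the set of good primes. There are $1+\psi_K(\fp)-\rho_\fp$ good primes above each $\fp\notin S$ which does not divide $R(\uu,\vv)$. Recall that $\sigma(\uu,\vv)\le1$. Lemma \ref{lem:fourier} and Proposition \ref{prop:typical}(3) therefore give
\begin{equation}\label{eqn:mass}
\mu\sum_{\fm\in\cM}\frac1{\Nm\fm}\gg\frac{\fS\log B}{V^2}.
\end{equation}

\subsubsection{Ideals in the required class}
Let $P_1\in[B^{1-5\eta},B^{1-4\eta}]$ and $P_2\in[B^{2\eta},B^{3\eta}]$ be powers of $2$. Put $P_3=B^2/(P_1P_2)$, so that $P_3\ge B^{1+\eta}$, and define
$$\cA_1=\cP(P_1),\qquad\cA_2=\cP(P_2),\qquad\cA_3=\{\fm\fP:\fm\in\cM,\ \fP\in\cP(P_3/\Nm\fm)\}.$$
In a product $\fa=\fa_1\fa_2\fa_3$ with $\fa_i\in\cA_i$, the ideal $\fm$ and the three large primes have norms in four disjoint ranges. These products are therefore primitive and distinct, also as $P_1$ and $P_2$ vary. They are composed of good primes, they have norm in $(B^2,8B^2]$, and $\cE$ is trivial on them.

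Write $S_i(\chi)=\sum_{\fa\in\cA_i}\chi(\fa)$. By Lemma \ref{lem:fourier},
\begin{equation}\label{eqn:expansion}
\sum_{\fa_i\in\cA_i}\kappa_\varphi(\xi[\fa_1\fa_2\fa_3])=\mu\sum_\chi\hat\varphi_0(\chi)^2\chi(\xi)S_1(\chi)S_2(\chi)S_3(\chi).
\end{equation}
The terms with $\chi\in\cE$ are non-negative, by Proposition \ref{prop:typical}(1). By Proposition \ref{prop:typical}(2) and \eqref{eqn:mass}, the trivial character contributes
\begin{equation}\label{eqn:main_term}
\gg\frac{\mu B^2}{(\log B)^3}\sum_{\fm\in\cM}\frac1{\Nm\fm}\gg\frac{\fS B^2}{V^2(\log B)^2}.
\end{equation}

For $\chi\notin\cE$, Proposition \ref{prop:typical}(4) and \eqref{eqn:decay} give $\hat\varphi_0(\chi)S_2(\chi)\ll P_2(\log B)^{-10}$. We have $P_1,P_3\ge B^{1-1/n}\ge V^2$, together with $\#\cA_1\ll P_1$ and $\#\cA_3\ll P_3\log B$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:mean}, these characters contribute
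$$\ll\frac{P_2}{(\log B)^{10}}\,\mu\sum_\chi\hat\varphi_0(\chi)|S_1(\chi)S_3(\chi)|\ll\frac{B^2}{V^2(\log B)^9}.$$
As $\fS\gg(\log B)^{-2}$, this is negligible in comparison with \eqref{eqn:main_term}.

Now sum \eqref{eqn:expansion} over the $\gg(\log B)^2$ choices of $(P_1,P_2)$. By Lemma \ref{lem:dictionary}, a point of $\ell(k)$ contributes to at most one ideal, and its contribution is bounded. We obtain a set $\mathcal X\subset\ell(k)$ with
\begin{equation}\label{eqn:X}
\#\mathcal X\gg\fS B^2/V^2.
\end{equation}
Each $x\in\mathcal X$ has height $\asymp B$, lies in every $\Omega_v$, and is good at every $\fp\notin S$ for which $x\bmod\fp\notin Z$.

\subsubsection{Avoiding $Z$}
By Definition \ref{def:admissible}(1) and the choice of $\cU$, we have $H(a\uu+b\vv)\asymp VH(a:b)$. Since $S$ generates the class group of $k$, each $x\in\mathcal X$ can be written as $a\uu+b\vv$ with $a,b\in\OO_k(Y)$ coprime outside $S$, where $Y\asymp B/V\geq B^{1/2}$ (cf.~\cite[\S13.4]{Ser97}).

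Suppose that $x\bmod\fp\in Z$ for some $\fp\notin S$. Then $\fp\mid R(\uu,\vv)$. Since $\uu\bmod\fp\notin Z$, the vector $(a,b)$ lies on one of $O(1)$ lines in $\FF_\fp^2$. We fix $\fp$ and one of these lines.

First let $\Nm\fp\le(\log B)^4$. Modulo any prime $\fq\notin S$ not dividing $R(\uu,\vv)$, the vector $(a,b)$ avoids the origin and $\rho_\fq$ lines. We may therefore apply \eqref{eqn:sieve} with $\omega(\fp)=1-1/\Nm\fp$ and $\omega(\fq)=\rho_\fq/(\Nm\fq+1)$. Note that $\omega(\fq)/(1-\omega(\fq))\ge\rho_\fq/\Nm\fq$. Let $\cG$ now be the set of regular primes which are not good. By Lemma \ref{lem:small}, the sum in \eqref{eqn:sieve} is at least
$$(\Nm\fp-1)\sum_{\fm\in\cM(\cG)}\frac1{\Nm\fm}\gg\frac{\Nm\fp}{\fS}.$$
So there are $O(\fS Y^2/\Nm\fp)$ such points $x$.

If $\Nm\fp>(\log B)^4$, we use the trivial bound $O(Y(Y/\Nm\fp+1))$. There are $O(\log B)$ such primes, and together they account for $O(Y^2(\log B)^{-3})$ points.

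In total we must remove
$$\ll\Big(\sigma(\uu,\vv)+\frac1{\log B}\Big)\frac{\fS B^2}{V^2}$$
points from $\mathcal X$. Neither this implied constant nor the one in \eqref{eqn:X} depends on $\varepsilon$. Choosing $\varepsilon$ small proves Proposition \ref{prop:one_line}. \qed

\subsection{Proof of Theorem \ref{thm:analytic}}\label{sec:proof_analytic}
Take $\varepsilon,c_1,c_2$ from Proposition \ref{prop:one_line}, and take $A_\varepsilon\geq c_1$ from Proposition \ref{prop:lines}. Given a large $B$, define $V$ by
$$A_\varepsilon V^{2n/(n-1)}=c_1B.$$
Then \eqref{eqn:range} holds and $V^{2n}\asymp B^{n-1}$.

By Proposition \ref{prop:typical}, the set $\cL$ of Proposition \ref{prop:lines} contains $\gg V^{2n+2}$ typical pairs. Each of these supplies $\gg B^2V^{-2}(\log B)^{\delta-1}$ points of the required kind, with height in $[c_1B,c_2B]$. No point of this height lies on two of the lines. The total is thus
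$$\gg V^{2n}B^2(\log B)^{\delta-1}\gg B^{n+1}(\log B)^{\delta-1}.$$
Replacing $B$ by $B/c_2$ gives the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The upper bound is \eqref{eqn:LS}. Let $D$ be the quadric along which $\pi$ degenerates. Take $\Gamma=\Gamma_D$, and let $C$ be the set of elements fixing a component of multiplicity one. Then $1\in C$ and $\Delta(\pi)=1-\#C/\#\Gamma$.

Spread $\pi$ out over $\OO_{k,S}$. Its fibres are geometrically integral away from finitely many divisors. By \cite[Prop.~3.7]{LS16} and its proof, the fibre over a closed point $\bar x$ in a dense open subset of $D$ is split if and only if $\Frob_{\bar x}\in C$. Here a scheme is split if it has a geometrically integral open subscheme. Each other divisor $F$ has $\delta_F(\pi)=1$. By \cite[Cor.~3.8]{LS16}, the fibres over all closed points of a dense open subset of $F$ are split.

We can therefore choose $Z$, $D'$ and $S$ so that $\pi$ is flat away from $Z$, and so that the fibre over $x\bmod\fp$ is split whenever $x$ is good at $\fp$. After enlarging $S$, the Lang--Weil estimates give a smooth $\FF_\fp$-point on each such fibre. Hensel's lemma then gives $x\in\pi(X(k_\fp))$, as in \cite[Prop.~4.1]{LS16}.

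Let $x^*$ lie below a smooth, everywhere locally solvable fibre. Over a Zariski neighbourhood of $x^*$ the fibres are smooth and geometrically connected, hence geometrically integral. As $\delta_D(\pi)<1$, this forces $x^*\notin D$. For each $v\in S$, the implicit function theorem provides a neighbourhood $\Omega_v\subset\pi(X(k_v))$ of $x^*$. Every point counted by Theorem \ref{thm:analytic} is now counted by $\Nloc(\pi,B)$. \qed

\section{Examples and applications}\label{sec:examples}

\subsection{Norms from a varying algebra}
We prove Theorem \ref{thm:norm}. Put $n=p$, and
$$f_x(t)=x_0t^p+\dots+x_p,\qquad Q(x)=x_0^2+\dots+x_p^2.$$
Let $E=k(\PP^p)[t]/(f_x)$. Let $\pi$ be a fibration whose generic fibre is a smooth compactification of
$$\Nm_{E/k(\PP^p)}(z)=Q(x)/x_0^2.$$
A general polynomial with a rational root gives a smooth fibre with a rational point.

We first check that the fibre over each divisor $F\ne D$ is split. Over the completion at $x_0=0$, the polynomial $f_x$ has a root, so the equation is soluble. For any other $F$, the right-hand side is a unit. Moreover $f_x$ has a simple root over $\overline{\kappa(F)}$, because $p\ge3$. The completion of $E$ thus has an unramified factor. The norm equation for this factor is smooth over the completed local ring, with geometrically integral special fibre. In both cases the claim follows from \cite[Lem.~2.2]{Sko96}.

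Next, we show that the Galois group $G$ of $f_x$ over $k(D)$ is $S_p$. The variety $\{(x,t)\in D\times\mathbb{A}^1:f_x(t)=0\}$ is fibred over the $t$-line in hyperplane sections of $D$, and the generic one is a smooth quadric of positive dimension. The variety is therefore irreducible, and $G$ is transitive.

Now prescribe $p-1$ roots, so that $f_x=(at+b)\prod_{i<p}(t-t_i)$. The condition $Q(x)=0$ becomes a quadratic equation in $(a:b)$. Its discriminant is not a square in $k[t_1,\dots,t_{p-1}]$, since it specialises to $-4(1+t_1^2+t_1^4)$ when the other $t_i$ vanish. So exactly one component of the variety of ordered roots over $D$ dominates the space of $(t_1,\dots,t_{p-1})$. This component is stable under $S_{p-1}$. Hence $G$ contains $S_{p-1}$, and $G=S_p$.

Apply \cite[Lem.~5.4]{LS16} over the fixed field of an element of $\Gamma_D$. It shows that the element fixes a component of multiplicity one if and only if its cycle lengths on the roots have greatest common divisor $1$. This fails exactly for the $p$-cycles, so $\Delta(\pi)=1/p$. Outside a thin set $f_x$ is irreducible, and extensions of prime degree satisfy the Hasse norm principle \cite{Bar81}. Theorem \ref{thm:norm} now follows from Theorem \ref{thm:main}. \qed

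\subsection{Plane curves}
Let $n\ge2$ and $m\ge3$. Let $Q$ be non-singular, and let $G(x;s,t)$ be a general form of bidegree $(2,m)$. Consider the family of plane curves
$$X:\quad G(x;s,t)=Q(x)z^m\quad\subset\PP^n_k\times\PP^2_k.$$
The total space is smooth along $s=t=0$ because $Q$ is non-singular, and elsewhere by Bertini's theorem. Away from $D$, a fibre is geometrically integral unless $G(x;s,t)$ is zero or, geometrically, a proper power. For general $G$ this happens in codimension at least two. The fibre over the generic point of $D$ consists of $m$ concurrent lines, permuted by the Galois group $\Gamma$ of $G$ over $k(D)$.

Suppose that one smooth fibre is everywhere locally solvable. Theorem \ref{thm:main} then gives
$$\Nloc(\pi,B)\asymp\frac{B^{n+1}}{(\log B)^\Delta},$$
where $\Delta$ is the proportion of derangements in $\Gamma$. When $\Gamma=S_m$, this is $\sum_{j=0}^m(-1)^j/j!$.

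\subsection{The smooth fibre}
Loughran and Matthiesen \cite{LM24} point out that \eqref{eqn:LS} can only be sharp if some smooth fibre is everywhere locally solvable. The following example shows that this does not follow from the hypotheses of \cite[Conj.~1.6]{LS16} as printed.

\begin{example}\label{ex:smooth}
Let $\pi:X\to\PP^1_\QQ$ be a fibration compactifying the family
$$y_1^2+y_2^2=(3-s^2)(s^2-2)\ne0,\qquad z_1^2+z_2^2=t(s^2-2)\ne0$$
over the $t$-line. The generic fibre has a point over $\overline\QQ(t)$, so every fibre has a component of multiplicity one.

The first equation defines Iskovskikh's surface \cite{Isk71}. It has points in every $\QQ_v$, and at each of them the Hilbert symbol $(-1,s^2-2)_v$ is $-1$ if $v=2$ and $1$ otherwise. If the equations were everywhere locally soluble for some $t\in\QQ^*$, we would get $\prod_v(-1,t)_v=-1$, contradicting reciprocity. Hence $\Nloc(\pi,B)$ is bounded.

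On the other hand, each $\pi(X(\QQ_v))$ is closed and contains a dense subset of some coset of $\QQ_v^{*2}$. It therefore contains $0$. Thus the fibre over $0$ is everywhere locally solvable.
\end{example}

\begin{thebibliography}{GGSW}

\bibitem[AW]{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}. arXiv:2611.16062.

\bibitem[Bar81]{Bar81} H.-J. Bartels, \emph{Zur Arithmetik von Konjugationsklassen in algebraischen Gruppen}. J. Algebra \textbf{70} (1981), 179--199.

\bibitem[BBL16]{BBL16} M. Bright, T. Browning and D. Loughran, \emph{Failures of weak approximation in families}. Compos. Math. \textbf{152} (2016), 1435--1475.

\bibitem[DLS]{DLS} K. Destagnol, J. Lyczak and E. Sofos, \emph{Local solubility in generalised Ch\^atelet varieties}. arXiv:2504.11388.

\bibitem[DK00]{DK00} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}. Invent. Math. \textbf{139} (2000), 1--39.

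\bibitem[Eke91]{Eke91} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}. Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[EV07]{EV07} J. Ellenberg and A. Venkatesh, \emph{Reflection principles and bounds for class group torsion}. Int. Math. Res. Not. (2007), Art. ID rnm002.

\bibitem[GGSW]{GGSW} A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, \emph{On indefinite integral ternary quadratic forms}. arXiv:2603.05849.

\bibitem[Guo95]{Guo95} C. R. Guo, \emph{On solvability of ternary quadratic forms}. Proc. London Math. Soc. \textbf{70} (1995), 241--263.

\bibitem[Hoo93]{Hoo93} C. Hooley, \emph{On ternary quadratic forms that represent zero}. Glasgow Math. J. \textbf{35} (1993), 13--23.

\bibitem[Hoo07]{Hoo07} C. Hooley, \emph{On ternary quadratic forms that represent zero. II}. J. Reine Angew. Math. \textbf{602} (2007), 179--225.

\bibitem[Isk71]{Isk71} V. A. Iskovskikh, \emph{A counterexample to the Hasse principle for systems of two quadratic forms in five variables}. Mat. Zametki \textbf{10} (1971), 253--257.

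\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}. Amer. Math. Soc., 2004.

\bibitem[KPSS]{KPSS} P. Koymans, R. Paterson, T. Santens and A. Shute, \emph{Local solubility of generalised Fermat equations}. Preprint, 2025.

\bibitem[LOS]{LOS} R. J. Lemke Oliver and A. Smith, \emph{Faithful Artin induction and the Chebotarev density theorem}. arXiv:2405.08383. The result used here is stated in \S1.2.

\bibitem[Lou18]{Lou18} D. Loughran, \emph{The number of varieties in a family which contain a rational point}. J. Eur. Math. Soc. \textbf{20} (2018), 2539--2588.

\bibitem[LM24]{LM24} D. Loughran and L. Matthiesen, \emph{Frobenian multiplicative functions and rational points in fibrations}. arXiv:1904.12845.

\bibitem[LRS]{LRS} D. Loughran, N. Rome and E. Sofos, \emph{The leading constant for rational points in families}. arXiv:2210.13559.

\bibitem[LS16]{LS16} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}. Geom. Funct. Anal. \textbf{26} (2016), 1449--1482.

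\bibitem[MT24]{MT24} K. Matom\"aki and J. Ter\"av\"ainen, \emph{Products of primes in arithmetic progressions}. J. Reine Angew. Math. \textbf{808} (2024), 193--240.

\bibitem[Ono63]{Ono63} T. Ono, \emph{On the Tamagawa number of algebraic tori}. Ann. of Math. \textbf{78} (1963), 47--73.

\bibitem[Sch67]{Sch67} W. M. Schmidt, \emph{On heights of algebraic subspaces and diophantine approximations}. Ann. of Math. \textbf{85} (1967), 430--472.

\bibitem[Ser90]{Ser90} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\QQ(T_1,\dots,T_n))$}. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 397--402.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}. Third edition, Vieweg, 1997.

\bibitem[Sko96]{Sko96} A. N. Skorobogatov, \emph{Descent on fibrations over the projective line}. Amer. J. Math. \textbf{118} (1996), 905--923.

\bibitem[Sof16]{Sof16} E. Sofos, \emph{Serre's problem on the density of isotropic fibres in conic bundles}. Proc. London Math. Soc. \textbf{113} (2016), 261--288.

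\bibitem[Sof26]{Sof26} E. Sofos, \emph{Serre's problem on statistics of Brauer symbols}. arXiv:2609.13142.

\bibitem[SV90]{SV90} T. Struppeck and J. D. Vaaler, \emph{Inequalities for heights of algebraic subspaces and the Thue--Siegel principle}. Analytic number theory, Progr. Math. \textbf{85}, Birkh\"auser, 1990, 493--528.

\end{thebibliography}

\end{document}
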